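# Growth of Fraïssé ranks: sharp constants and matching upper bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guingona and Parnes proved that, in a theory with the independence property, the linear order rank of $n$-tuples is eventually at least $Cn^2$, for some $C>0$ depending on the theory. We prove the optimal universal bound $\lfloor n^2/2\rfloor-1$. We also define a Turán-type invariant $\lambda$ of the theory and show that the rank is $(\lambda+o(1))n^2$ in NSOP$_1$ theories and in binary homogeneous structures. For graph, tournament and hypergraph ranks we determine the asymptotics in every theory. The main tool is an inequality that replaces tuples by single elements.

## 1. Introduction

Throughout, $T$ is a complete one-sorted theory with an infinite monster model $\mathfrak C$. Formulas may have parameters, and logarithms are to base 2.

Let $\mathbf K$ be a strong amalgamation Fraïssé class in a finite relational language. Let $\mathbf K^{*m}$ be the class of finite sets carrying $m$ structures from $\mathbf K$, in disjoint signatures. Following [GP], $\operatorname{Rk}_{\mathbf K}(n)$ is the supremum of those $m$ for which there are formulas $\psi_R$ such that every $A\in\mathbf K^{*m}$ admits a map $f:A\to\mathfrak C^n$ with
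$$A\models R(\bar a)\iff \mathfrak C\models\psi_R(f(\bar a))$$
for all relation symbols $R$ and tuples $\bar a$. We write $\mathbf{LO},\mathbf{Tr},\mathbf E,\mathbf H_k$ for linear orders, tournaments, equivalence relations and $k$-uniform hypergraphs, and put $\mathbf G=\mathbf H_2$.

### Previous results

The growth theorem of Guingona and Parnes [GP, Theorem 6.29] assumes $\operatorname{Rk}_{\mathbf{LO}}(1)<\infty$. It says that $\operatorname{Rk}_{\mathbf{LO}}(n)=O(n)$ if $T$ is NIP, and that eventually $\operatorname{Rk}_{\mathbf{LO}}(n)\ge Cn^2$ if $T$ has the independence property (IP). They prove similar lower bounds for $\mathbf G$ and $\mathbf E$. They obtain matching upper bounds for one theory, the random graph, where these ranks equal $n^2-1$ for $n\ge2$.

Simon [Si] later proved that IP is always witnessed by a formula in two single variables with parameters, and noted the higher-arity analogue. Inserting his theorem into the proof in [GP] gives $\operatorname{Rk}_{\mathbf{LO}}(n)\ge\lfloor n/2\rfloor^2-1$. The qualitative question of which classes can be coded in some $\mathfrak C^n$ is developed in [GPS, W]. I know of no earlier quadratic upper bound for a general class of theories with IP.

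### The invariant

Fix $k\ge2$. A *weighting* on $[r]$, where $r\ge k$, is a family $q=(q_e)$ of positive integers indexed by the $k$-subsets $e$ of $[r]$.

A *$q$-graph* is a set $G=G_1\sqcup\dots\sqcup G_r$ with a colour from $[q_e]$ on every $e$-edge. Here an *$e$-edge* is a $k$-set with one vertex in each $G_i$, $i\in e$.

Let $\bar n=(n_1,\dots,n_r)$ be positive integers. We say that $T$ *realizes* $(q,\bar n)$ if there are formulas $\varphi_{e,\alpha}$, for $\alpha\in[q_e]$, with the following property. For every finite $q$-graph $G$ there are tuples $a_v\in\mathfrak C^{n_i}$, for $v\in G_i$, such that for every $e$-edge $\varepsilon$,
$$\models\varphi_{e,\alpha}(a_\varepsilon)\iff\varepsilon\text{ has colour }\alpha.\tag{1}$$
If all $n_i=1$, we say that $T$ *realizes $q$*. Put
$$\Lambda(q)=k!\max_{x_i\ge0,\ \sum x_i=1}\ \sum_e(\log q_e)\prod_{i\in e}x_i,
\qquad \lambda_k(T)=\sup\{\Lambda(q):T\text{ realizes }q\}.$$
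Thus $\Lambda$ is a weighted hypergraph Lagrangian. Write $\lambda=\lambda_2(T)$.

### New results

**Theorem A (linear order rank).** Let $n\ge2$.

1. In every theory, $\operatorname{Rk}_{\mathbf{LO}}(n)\ge\lambda n(n-1)-2$.
2. If $T$ has IP, then $\operatorname{Rk}_{\mathbf{LO}}(n)\ge\lfloor n^2/2\rfloor-1$. The random bipartite graph attains equality for every $n\ge 2$.
3. If $T$ is NSOP$_1$ (for example, simple), then $\operatorname{Rk}_{\mathbf{LO}}(n)=\operatorname{Rk}_{\mathbf{Tr}}(n)\le\lambda n^2$.
4. If $T$ eliminates quantifiers in a finite relational language of arity at most 2, then
$$\operatorname{Rk}_{\mathbf{LO}}(n)=(\lambda+o(1))n^2
\quad\text{and}\quad
\lambda=\lim_{n\to\infty}\frac{\log|S_n(\emptyset)|}{\binom n2}.$$

The lower bounds in 1 and 2 also hold for $\mathbf G$, $\mathbf{Tr}$ and $\mathbf E$.

**Theorem B (matching bounds in every theory).** For every $T$ and all $n\ge k\ge2$,
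$$\lambda_k(T)\,n(n-1)\cdots(n-k+1)-\log(2\cdot k!)\ \le\ \operatorname{Rk}_{\mathbf H_k}(n)\ \le\ \lambda_k(T)\,n^k.$$
The bounds for $k=2$ also hold for $\mathbf{Tr}$. Moreover, $\lambda_k(T)=0$ if and only if $T$ is $(k-1)$-dependent.

In particular, graph rank is identically zero, or is $\lambda n^2+O(n)$ with $0<\lambda<\infty$, or is infinite for all $n\ge2$. Its value on pairs controls all its values:
$$\operatorname{Rk}_{\mathbf G}(n)\le\bigl(\tfrac12\operatorname{Rk}_{\mathbf G}(2)+1\bigr)n^2.$$

**Theorem C (the possible constants).** The values of $\lambda_2(T)$ are exactly the suprema of nonempty sets of numbers $\Lambda(q)$, with $k=2$. Each finite value $\lambda$ occurs in a theory with $\operatorname{Rk}_{\mathbf{LO}}(n)=\lambda n^2+O(n)$. The five smallest values are
$$0,\quad \tfrac12,\quad \tfrac23,\quad \tfrac34,\quad \tfrac12\log3.$$

Corollary 3.3 extends the order of growth in Theorem B to other classes $\mathbf K$. Section 6 answers two questions of [GP] about $\mathbf E$-rank.

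I do not prove an upper bound for $\mathbf{LO}$-rank in arbitrary theories. Whether $\operatorname{Rk}_{\mathbf{LO}}(2)<\infty$ always implies $\operatorname{Rk}_{\mathbf{LO}}(n)=O(n^2)$ is left open.

## 2. From tuples to single elements

An *ordered $q$-graph* is a $q$-graph with a linear order satisfying $G_1<\dots<G_r$. Let $H$ be the Fraïssé limit of the finite ordered $q$-graphs. Every countable ordered $q$-graph embeds in $H$.

Finite ordered $q$-graphs form a Ramsey class. Indeed, if colour 1 is treated as a non-edge, then $q$-graphs have free amalgamation. Their expansions by arbitrary linear orders are therefore Ramsey, by the Nešetřil–Rödl theorem [NR]. Reordering a Ramsey witness part by part gives the version with $G_1<\dots<G_r$.

The Ramsey property and compactness have the following standard consequence [Sc2].

**Fact 2.1.** If formulas over a finite set $C$ realize $(q,\bar n)$, then there is a family $(a_v)_{v\in H}$ satisfying (1) that is indiscernible over $C$. That is, isomorphic finite substructures of $H$ index tuples with the same type over $C$.

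The next lemma is a quantitative, many-coloured form of Simon's argument [Si]. The device of changing one edge at a time also appears in [Sc1, CPT].

**Lemma 2.2 (splitting).** Suppose $T$ realizes $(q,\bar n)$ and $n_1=n'+n''$, with $n',n''\ge1$. Then there are weightings $q',q''$ such that:

- $q'_e=q''_e=q_e$ when $1\notin e$;
- $q'_eq''_e\ge q_e$ when $1\in e$;
- $T$ realizes both $(q',(n',n_2,\dots,n_r))$ and $(q'',(n'',n_2,\dots,n_r))$.

*Proof.* Take $C$ and $(a_v)$ from Fact 2.1. For $v\in H_1$, write $a_v=a'_va''_v$ with lengths $n',n''$. Put $b_v=a'_v$ for $v\in H_1$, and $b_v=a_v$ otherwise. For a finite ordered $q$-graph $G$, let $p_G$ be the type over $C$ of the $b$-tuples indexed by any copy of $G$ in $H$.

For $e\ni1$ and $\alpha,\beta\in[q_e]$, write $\alpha\sim_e\beta$ if recolouring a single $e$-edge from $\alpha$ to $\beta$ never changes $p_G$, for any $G$. This is an equivalence relation. Let $R_e$ be a set of representatives and $D_e$ a largest class. Set
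$$q'_e=|R_e|,\qquad q''_e=|D_e|.$$
Then $q'_eq''_e\ge q_e$. We use $R_e$ and $D_e$ as the new colour sets. For $e\not\ni1$ we keep the original colours and formulas.

*Realizing $q''$.* All $a'_u$, for $u\in H_1$, have the same type over $C$. Fix a realization $d$ of this type.

Let $G\subseteq H$ be finite, with all its $e$-edges coloured from $D_e$ whenever $1\in e$. We may assume $G_1\neq\emptyset$. Fix $u\in G_1$ and put $W=G\setminus G_1$.

For $v\in G_1$, the ordered $q$-graphs on $\{u\}\cup W$ and $\{v\}\cup W$ differ only by replacing colours with equivalent ones. Making these replacements one at a time gives $a'_ua_W\equiv_C a'_va_W$. Choose $c_v$ with
$$a'_uc_v\equiv_{Ca_W}a'_va''_v.$$
Each edge contains at most one vertex of $G_1$. So $(c_v)_{v\in G_1}$ and $a_W$ represent $G$ by the original formulas, with $a'_u$ substituted for the first $n'$ variables of part 1. An automorphism over $C$ moves $a'_u$ to $d$. The resulting formulas do not depend on $G$, so they realize $q''$ with the required lengths.

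*Realizing $q'$.* Consider each triple $\tau=(e,\alpha,\beta)$ with $1\in e$ and distinct $\alpha,\beta\in R_e$. Since $\alpha\not\sim_e\beta$, we can choose:

- a finite ordered $q$-graph $G_\tau$ with an $e$-edge $\varepsilon_\tau$ of colour $\alpha$;
- a formula $\theta_\tau\in p_{G_\tau}$ that fails in the type obtained by recolouring $\varepsilon_\tau$ to $\beta$.

Put $P_\tau=G_\tau\setminus\varepsilon_\tau$. Take these sets disjoint from each other and from $H$.

Extend $H$ to an ordered $q$-graph $H^+=H\sqcup\bigsqcup_\tau P_\tau$ as follows. Suppose an edge meets $P_\tau$ and lies in $P_\tau\cup\bigcup_{i\in e}H_i$. Replace its vertices in $H$ by the vertices of $\varepsilon_\tau$ in the same parts, and use the colour of the resulting edge of $G_\tau$. Different triples prescribe colours on different edges. Give all remaining new edges colour 1.

Keep the order on each $P_\tau$. In a part $i\in e$, place the points of $P_\tau$ below or above all of $H_i$, according to their position relative to the vertex of $\varepsilon_\tau$ in that part. Complete the order arbitrarily, respecting the parts.

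For every $e$-edge $\varepsilon$ of $H$, the structure on $\varepsilon\cup P_\tau$ is now a copy of $G_\tau$, except possibly for the colour of $\varepsilon$. Choose an embedding $\iota:H^+\to H$, and substitute $b_{\iota(P_\tau)}$ for the corresponding variables of $\theta_\tau$. Evaluated on the $b$-tuples of an $e$-edge of $\iota(H)$, the resulting formula $\widehat\theta_\tau$ is true if the colour is $\alpha$ and false if it is $\beta$. Hence
$$\varphi'_{e,\alpha}=\bigwedge_{\beta\in R_e\setminus\{\alpha\}}\widehat\theta_{(e,\alpha,\beta)}$$
recognizes $\alpha$ among the colours in $R_e$. Every finite $q'$-graph embeds in $\iota(H)$, so these formulas realize $q'$ with the required lengths. ∎

Put $\|q\|=\sum_e\log q_e$ and
$$w_k(r)=\sup\{\|q\|:q\text{ is a weighting on }[r]\text{ realized by }T\}.$$

**Theorem 2.3.** If $T$ realizes $(q,\bar n)$ on $[r]$, then
$$\sum_e\frac{\log q_e}{\prod_{i\in e}n_i}\le w_k(r).$$

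*Proof.* Call the left side $\Phi(q,\bar n)$ and induct on $\sum n_i$. If all $n_i=1$, the inequality holds by definition. Otherwise relabel so that $n_1\ge2$, and apply Lemma 2.2. Let $\bar n',\bar n''$ be the two new length vectors. Comparing term by term gives
$$\Phi(q,\bar n)\le\frac{n'}{n_1}\Phi(q',\bar n')+\frac{n''}{n_1}\Phi(q'',\bar n'')\le w_k(r).\qquad∎$$

## 3. Bounds valid in every theory

**Lemma 3.1.** For $n\ge k$,
$$\lambda_k(T)\,n(n-1)\cdots(n-k+1)\le k!\,w_k(n)\le\lambda_k(T)\,n^k.$$

*Proof.* For the right inequality, take $x_i=1/n$ in the definition of $\Lambda$.

For the left, let $q$ on $[r]$ be realized, and let $\sigma:[n]\to[r]$. Define the *pullback* $q^\sigma$ by $q^\sigma_e=q_{\sigma(e)}$ if $\sigma$ is injective on $e$, and $q^\sigma_e=1$ otherwise. Merging parts turns a $q^\sigma$-graph into a $q$-graph, so $T$ realizes $q^\sigma$.

Now choose the values of $\sigma$ independently, according to a distribution attaining $\Lambda(q)$. The expectation of $\|q^\sigma\|$ is $\binom nk\Lambda(q)$. ∎

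The next construction extends the one used for the random graph in [GP, §6.4].

**Lemma 3.2.** If $T$ realizes a weighting $q$ on $[n]$, then
$$\operatorname{Rk}_{\mathbf H_k}(n)\ge\lfloor k!\,\|q\|-\log k!\rfloor.$$
For $k=2$, the same bound holds for $\mathbf{Tr}$, $\mathbf{LO}$ and $\mathbf E$.

*Proof.* Let $P=\prod_eq_e$. We may assume $P\ge2$. For a finite set $A$, consider $q$-graphs on $A\times[n]$ with parts $A\times\{i\}$.

The *code* of a tuple $(a_1,\dots,a_k)$ of distinct elements lists the colours of the edges
$$\{(a_1,\sigma(1)),\dots,(a_k,\sigma(k))\}$$
over all injections $\sigma:[k]\to[n]$. The set $Z$ of possible codes has size $P^{k!}$. Permuting the $a_j$ induces an action of $\operatorname{Sym}(k)$ on $Z$. Distinct $k$-subsets of $A$ use disjoint sets of edges. We may therefore prescribe a code independently for one enumeration of each $k$-subset.

Represent such a $q$-graph by elements $c_{(a,i)}$ of $\mathfrak C$, and put $f(a)=(c_{(a,1)},\dots,c_{(a,n)})$. Fixed formulas read the code of $(a_1,\dots,a_k)$ from $f(a_1),\dots,f(a_k)$.

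We may also take $f$ injective. Choose $e$ with $q_e\ge2$ and $i\in e$. Before representing the graph, add vertices so that any two vertices of $A\times\{i\}$ are distinguished by the colours of the $e$-edges they form with some common $(k-1)$-set. Tuples with repeated entries can then be handled using equality.

There are at least $P^{k!}/k!$ orbits on $Z$. If $2^m\le P^{k!}/k!$, assign distinct orbits to the $2^m$ possible edge patterns of $m$ hypergraphs on a $k$-set. This codes $\mathbf H_k^{*m}$. For $k=2$, adding the diagonal to each relation codes $\mathbf E^{*m}$.

For $k=2$ we can identify $Z$ with $[P]^2$, with the transposition exchanging coordinates. There are $P^2-P\ge P^2/2$ non-fixed codes. If $m\ge1$ and $2^m\le P^2/2$, there is therefore an injection $\{+,-\}^m\to Z$ taking negation to transposition. This codes $\mathbf{Tr}^{*m}$, and hence its subclass $\mathbf{LO}^{*m}$. ∎

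**Proof of Theorem B.** Lemmas 3.1 and 3.2 give the lower bounds.

Suppose $\operatorname{Rk}_{\mathbf H_k}(n)\ge m$, or suppose $k=2$ and $\operatorname{Rk}_{\mathbf{Tr}}(n)\ge m$. For every $r\ge k$, $T$ then realizes the constant weighting $2^m$ on $[r]$ with all lengths $n$: a colour specifies the $m$ edge relations, or the $m$ orientations. Theorem 2.3 and Lemma 3.1 give
$$\binom rk\frac m{n^k}\le w_k(r)\le\frac{\lambda_k(T)\,r^k}{k!}.$$
Letting $r\to\infty$ yields $m\le\lambda_k(T)n^k$.

Finally, $T$ fails to be $(k-1)$-dependent exactly when some formula encodes all finite $k$-partite $k$-uniform hypergraphs [CPT, Proposition 5.2]. This says that weight 2 on $[k]$ is realized with some lengths. By Theorem 2.3 this is equivalent to $w_k(k)>0$, and by Lemma 3.1 to $\lambda_k(T)>0$. ∎

**Proof of the lower bounds in Theorem A.** Part 1 follows from Lemmas 3.1 and 3.2.

If $T$ has IP, then $w_2(2)>0$, so $T$ realizes weight 2 on $[2]$. (This is Simon's theorem.) A balanced pullback to $[n]$ has $\|q\|=\lfloor n^2/4\rfloor$. Lemma 3.2 gives rank at least
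$$2\lfloor n^2/4\rfloor-1=\lfloor n^2/2\rfloor-1.$$
Sharpness is proved in Section 5. ∎

**Corollary 3.3.** Let $\mathbf K$ be a strong amalgamation class of arity at most $k$ whose Fraïssé limit is not $(k-1)$-dependent. If $0<\lambda_k(T)<\infty$, then $\operatorname{Rk}_{\mathbf K}(n)=\Theta(n^k)$.

*Proof.* Suppose $\mathbf K$ has $c$ relation symbols. Encode a $j$-ary relation $R$ on $A$ by the hypergraph on $A\times[k]$ whose edges are the sets $\{(a_1,1),\dots,(a_k,k)\}$ with $R(a_1,\dots,a_j)$. This gives
$$\operatorname{Rk}_{\mathbf K}(kn)\ge\lfloor\operatorname{Rk}_{\mathbf H_k}(n)/c\rfloor.$$
Ranks are nondecreasing in $n$, so the lower bound follows.

For the upper bound, apply Theorem 2.3 to the theory of the limit of $\mathbf K$. Some quantifier-free formula $\theta(x_1,\dots,x_k,\bar d)$ and its negation realize weight 2 on single elements.

Take a family as in Fact 2.1, indiscernible over $\bar d$. Elements in the same part are distinct, because edges distinguish them. They have the same type over $\bar d$, so they lie outside $\bar d$. Elements in different parts are also distinct. Indeed, if $a_u=a_v$, choose $v'\ne v$ with $(u,v')\cong(u,v)$; indiscernibility would give $a_v=a_{v'}$.

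We may therefore replace the equalities in $\theta$ by their constant truth values. For every finite two-coloured $k$-partite $G$, some $\mathbf K$-structure on $G\sqcup\bar d$ makes this equality-free formula define the colouring. Superposing $m$ such structures represents any colouring with $2^m$ colours.

Suppose $\operatorname{Rk}_{\mathbf K}(n)\ge m$. Map the superposition into $\mathfrak C^n$, and append the image of $\bar d$ to each tuple in part 1. This realizes weight $2^m$ on $[k]$ with lengths $((|\bar d|+1)n,n,\dots,n)$. By Theorem 2.3,
$$m\le(|\bar d|+1)\,w_k(k)\,n^k,$$
and $w_k(k)$ is finite by Lemma 3.1. ∎

## 4. Upper bounds for linear order rank

From now on $k=2$. Suppose $\psi_1,\dots,\psi_m$ witness $\operatorname{Rk}_{\mathbf{LO}}(n)\ge m\ge1$. For $t\in\{+,-\}^m$, put
$$\delta_t(x,y)=\bigwedge_{t_i=+}\bigl(\psi_i(x,y)\wedge\neg\psi_i(y,x)\bigr)\wedge\bigwedge_{t_i=-}\bigl(\psi_i(y,x)\wedge\neg\psi_i(x,y)\bigr).$$
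These formulas are pairwise inconsistent, and $\delta_t(y,x)$ is equivalent to $\delta_{-t}(x,y)$.

**Lemma 4.1.** Assume the language is countable. There are a model $M$ containing the parameters of the $\psi_i$, and $n$-tuples $a$ and $b_t$ for $t\in\{+,-\}^m$, such that
$$b_t\equiv_Ma,\qquad \models\delta_t(a,b_t),\qquad \operatorname{tp}(b_t/Ma)\text{ is finitely satisfiable in }M.$$

*Proof.* Give $\mathbb R^m$ the $m$ linear orders in which $<_i$ compares $i$-th coordinates and breaks ties lexicographically. By compactness there is $f:\mathbb R^m\to\mathfrak C^n$ such that $\psi_i$ codes $<_i$ for each $i$. For a formula $\chi$, put $X_\chi=\{h:\ \models\chi(f(h))\}$.

By an $\omega$-step closure, choose a countable model $M$ containing the parameters and having the following property. If $\chi\in L(M)$ and a rational open box meets $X_\chi$, then the intersection contains a point $h$ with $f(h)\in M^n$.

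For any $X\subseteq\mathbb R^m$, the set $X\setminus\operatorname{int}\overline X$ is nowhere dense. By the Baire category theorem there is $g\in\mathbb R^m$ such that, for every $\chi\in L(M)$,
$$g\in X_\chi\ \Longrightarrow\ g\in\operatorname{int}\overline{X_\chi}.$$

Put $a=f(g)$. If $\chi\in\operatorname{tp}(a/M)$, then $X_\chi$ is dense near $g$, so it meets a rational box inside each open orthant at $g$. Thus $\operatorname{tp}(a/M)(y)\cup\{\delta_t(a,y)\}$ is finitely satisfiable in $M$. Extend it to a complete type over $Ma$ that is finitely satisfiable in $M$, and let $b_t$ realize the extension. ∎

### Proof of Theorem A(3)

Write $\downarrow_M$ for Kim-independence over a model $M$. We use these facts about NSOP$_1$ theories from Kaplan and Ramsey [KR].

- The relation $\downarrow_M$ is invariant and symmetric.
- If $\operatorname{tp}(c/MA)$ is finitely satisfiable in $M$, then $c\downarrow_MA$.
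- *Independence theorem.* Suppose $c\equiv_Mc'$, $c\downarrow_MA$, $c'\downarrow_MB$ and $A\downarrow_MB$. Then some $c''$ satisfies $c''\equiv_{MA}c$, $c''\equiv_{MB}c'$ and $c''\downarrow_MAB$.

Suppose $\operatorname{Rk}_{\mathbf{LO}}(n)\ge m\ge1$. Pass to a countable reduct containing the $\psi_i$. It is still NSOP$_1$. Take $M,a,b_t$ from Lemma 4.1.

A structure in $\mathbf{Tr}^{*m}$ on $[N]$ is specified by sign vectors $t(i,j)$ for $i<j$. We construct $a_1,\dots,a_N$ with
$$a_j\equiv_Ma,\qquad a_j\downarrow_Ma_{<j},\qquad \models\delta_{t(i,j)}(a_i,a_j)\quad(i<j).$$

Start with $a_1=a$. Given $a_{<j}$, choose for each $i<j$ a tuple $c_i$ with $a_ic_i\equiv_Mab_{t(i,j)}$. Then $c_i\equiv_Ma$ and $c_i\downarrow_Ma_i$.

Put $c_1^*=c_1$. For $1<i<j$, apply the independence theorem to $c_{i-1}^*$ over $a_{<i}$ and $c_i$ over $a_i$. This gives $c_i^*\downarrow_Ma_{\le i}$ with the required types over each of $Ma_1,\dots,Ma_i$. Take $a_j=c^*_{j-1}$.

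The formulas $\psi_l(x,y)\wedge\neg\psi_l(y,x)$, for $l\le m$, now code the given tournaments. Hence $\operatorname{Rk}_{\mathbf{Tr}}(n)\ge\operatorname{Rk}_{\mathbf{LO}}(n)$. The reverse inequality holds because $\mathbf{LO}\subseteq\mathbf{Tr}$. Theorem B gives the upper bound. ∎

### Proof of Theorem A(4)

Put $s_n=|S_n(\emptyset)|$. We first show that
$$\operatorname{Rk}_{\mathbf{LO}}(n)\le2\log s_n+n\log s_2.\tag{2}$$

Take $M,a,b_t$ from Lemma 4.1, and use superscripts for coordinates. The $2^m$ types $\operatorname{tp}(ab_t/M)$ are distinct. By binary quantifier elimination, each is determined by the fixed type $\operatorname{tp}(a/M)$ and the types $\operatorname{tp}(a^i,b_t^j)$ over $\emptyset$.

Extend $\operatorname{tp}(b_t/Ma)$ to a global coheir over $M$, and let $c_1,\dots,c_n$ be a Morley sequence in it over $M$. Then $c_uc_v\equiv_Mab_t$ whenever $u<v$. Therefore the two $n$-types
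$$\operatorname{tp}(c_1^1,c_2^2,\dots,c_n^n),\qquad\operatorname{tp}(c_n^1,c_{n-1}^2,\dots,c_1^n)$$
determine $\operatorname{tp}(a^i,b_t^j)$ for $i<j$ and for $i>j$, respectively. There are at most $s_2^n$ choices for the types with $i=j$. Thus $2^m\le s_n^2s_2^n$, proving (2).

We next use the multicolour counting theorem [FOU, Corollary 2.15]. Let $\mathcal P_n$ be nonempty families of colourings of the pairs of $[n]$ by a fixed finite set, closed under order-preserving restriction. A *valid template* is a family of nonempty colour sets $(D_{ij})_{i<j}$ whose product is contained in $\mathcal P_n$. Its *entropy* is $\sum_{i<j}\log|D_{ij}|$. The theorem says that the maximum entropy divided by $\binom n2$ converges to some $\mu$, and that
$$\log|\mathcal P_n|=(\mu+o(1))\binom n2.$$

Apply this to the colourings $(\operatorname{tp}(d_i,d_j))_{i<j}$ arising from tuples $(d_1,\dots,d_n)\in\mathfrak C^n$. Here $|\mathcal P_n|=s_n$ for $n\ge2$. By (2), $\operatorname{Rk}_{\mathbf{LO}}(n)\le(\mu+o(1))n^2$. By Theorem A(1), $\lambda\le\mu$. It remains to prove $\mu\le\lambda$.

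Fix $r\ge2$ and $\eta>0$, and take a template of maximum entropy on a large $[n]$. The average entropy of its restrictions to $r$-sets is at least $(\mu-\eta)\binom r2$. These entropies are bounded, and there are only finitely many templates on $[r]$. So a proportion of the $r$-sets that is bounded away from zero induces one and the same ordered template $D$, of entropy at least $(\mu-2\eta)\binom r2$.

By Erdős's theorem [E], an $r$-uniform hypergraph of density bounded away from zero contains complete $r$-partite subhypergraphs whose part sizes tend to infinity with $n$. Apply this to the $r$-sets inducing $D$. After shrinking the parts by a bounded factor and relabelling, we may assume they satisfy $V_1<\dots<V_r$. Every pair from $V_i\times V_j$, $i<j$, then has colour set $D_{ij}$.

One template $D$ occurs with arbitrarily large parts. Since 2-types are isolated, $T$ realizes the weighting $(|D_{ij}|)$. By Lemma 3.1,
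$$(\mu-2\eta)\,r(r-1)\le2w_2(r)\le\lambda r^2.$$
Letting $r\to\infty$ and $\eta\to0$ gives $\mu\le\lambda$. ∎

## 5. Sharpness and the possible constants

Let $\mathcal Q$ be a nonempty set of weightings. Form the disjoint union, over $q\in\mathcal Q$, of the Fraïssé limits of finite unordered $q$-graphs. Name the parts by unary predicates and the colours by symmetric binary relations. Let $T_{\mathcal Q}$ be the resulting theory. Its language is countable, and the extension axioms give quantifier elimination by back-and-forth. Elements outside all named parts, if there are any, form a pure set.

Suppose $\operatorname{Rk}_{\mathbf{LO}}(n)\ge m\ge1$ in $T_{\mathcal Q}$, and take $M,a,b_t$ from Lemma 4.1. Define a weighting $q^*$ on $[n]$ as follows. If $a^u$ and $a^v$ lie in different parts $i,j$ of the component indexed by $q$, put $q^*_{uv}=q_{ij}$. Otherwise put $q^*_{uv}=1$.

By finite satisfiability, $a^u=b_t^v$ holds exactly when $a^u=a^v\in M$. So $\operatorname{tp}(ab_t/M)$ is determined by $\operatorname{tp}(a/M)$ and the colours of the edges $\{a^u,b_t^v\}$. There are at most $\prod_{u\ne v}q^*_{uv}=2^{2\|q^*\|}$ assignments of these colours. The assignment with all colours 1 cannot occur, since it would give $ab_t\equiv_Mb_ta$, contrary to $\delta_t(a,b_t)$. Hence
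$$m<2\|q^*\|.\tag{3}$$

**Sharpness in Theorem A(2).** Let $\mathcal Q$ consist of weight 2 on $[2]$. Then $T_{\mathcal Q}$ is the theory of the random bipartite graph, and $\|q^*\|\le\lfloor n^2/4\rfloor$. By (3), $m\le\lfloor n^2/2\rfloor-1$. ∎

**Proof of Theorem C.** Every $\lambda_2(T)$ is a supremum of the stated form, by definition.

Conversely, put $\ell=\sup_{q\in\mathcal Q}\Lambda(q)$. The theory $T_{\mathcal Q}$ realizes every member of $\mathcal Q$, so $\lambda_2(T_{\mathcal Q})\ge\ell$. If $n_q$ coordinates of $a$ lie in the component indexed by $q$, then
$$2\|q^*\|\le\sum_{q\in\mathcal Q}\Lambda(q)\,n_q^2\le\ell n^2.$$
By (3), $\operatorname{Rk}_{\mathbf{LO}}(n)\le\ell n^2$. Theorem A(1) now gives $\lambda_2(T_{\mathcal Q})=\ell$, and $\operatorname{Rk}_{\mathbf{LO}}(n)=\ell n^2+O(n)$ when $\ell$ is finite.

If some weight of $q$ is at least 3, then $\Lambda(q)\ge\frac12\log3$, with equality for weight 3 on $[2]$. Otherwise the pairs of weight 2 form a graph. The Motzkin–Straus theorem [MS] then gives $\Lambda(q)=1-1/s$, where $s$ is its clique number. Since $\frac34<\frac12\log3<\frac45$, the five smallest values are as stated. ∎

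## 6. Two questions about equivalence relation rank

In [GP, §7] it is asked whether $\mathbf E$-rank equals dp-rank in stable theories, and whether $\mathbf E$-rank is additive in NIP theories. Both answers are negative.

**Proposition 6.1.** There is an $\omega$-stable, $\omega$-categorical theory in which
$$\operatorname{Rk}_{\mathbf E}(1)=1,\qquad \operatorname{Rk}_{\mathbf E}(2)\ge3,\qquad \operatorname{dp\text{-}rank}(x=x)\ge2.$$

*Proof.* Let $J$ be the set of two-element subsets of $\omega$, with all $\operatorname{Sym}(\omega)$-invariant relations. It is interpretable in a pure set, so it is $\omega$-stable and $\omega$-categorical. In particular, $J$ is saturated, and we may compute the ranks in $J$.

The conditions "$\alpha\in x$" are uniformly definable, using as parameters two pairs that meet in $\alpha$. The rows "$2i\in x$" and "$2j+1\in x$" form an ICT-pattern of depth 2.

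Given three equivalence relations on a finite set, label all their classes by distinct natural numbers. Send an element with labels $\alpha,\beta,\gamma$ to $(\{\alpha,\beta\},\{\beta,\gamma\})$. Equality of each label is expressed by an invariant relation on such pairs. Hence $\operatorname{Rk}_{\mathbf E}(2)\ge3$.

Equality gives $\operatorname{Rk}_{\mathbf E}(1)\ge1$. Suppose two formulas code $\mathbf E^{*2}$ on single elements, and let $F\subset\omega$ be the finite union of their parameters. Let $f:[N]^2\to J$ represent the two coordinate equivalence relations.

For large $N$, the colouring $g\mapsto f(g)\cap F$ is constant on some $2\times2$ subgrid. For $g,h$ in that subgrid, the orbit of $(f(g),f(h))$ under the pointwise stabilizer of $F$ is determined by $|f(g)\cap f(h)|\in\{0,1,2\}$. But these pairs, including those with $g=h$, exhibit all four truth patterns of the two equivalence relations. This is a contradiction. ∎
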